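\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\loc}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Derivation of the Hartree Dynamics\\ for Extended Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
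\maketitle

\begin{abstract}
Fresta, Porta and Schlein proved that a non-relativistic Fermi gas of density $\veps^{-3}$ follows the Hartree equation for short macroscopic times, with a rate that does not depend on the volume. We give a short, self-contained proof of their theorem. It needs no confinement assumption, and it improves the rate in Hilbert--Schmidt norm from $\veps^{1/2}$ to $\veps$. We use a single translation invariant local trace norm, a single one-particle propagator, and only wave numbers of modulus at most one. With minor changes, the argument gives the same rate for pseudo-relativistic fermions at every fixed time.
\end{abstract}

\tableofcontents

\section{Introduction}

The dynamics of weakly interacting fermions is best understood in the mean-field regime, where $N$ particles occupy a region of size one and the semiclassical parameter is $N^{-1/3}$. In this regime, the Vlasov equation was derived in \cite{NS,Sp}, and the Hartree equation in \cite{EESY}, for analytic interactions and short times. Benedikter, Porta and Schlein \cite{BPS} reached all times and a large class of potentials. Their key observation is that trace-norm bounds on the commutators of the density matrix with position and momentum are preserved by the effective dynamics, and that they control the creation of excitations. Petrat and Pickl \cite{PP} gave another derivation, based on a counting functional. Relativistic dispersion and mixed states are treated in \cite{BPS2} and \cite{BJPSS}.

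In an extended gas, the density $\veps^{-3}$ is large but unrelated to the number of particles. The Hamiltonian is
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N-\veps^2\Delta_j+\veps^3\sum_{l<j}V(x_l-x_j)\qquad\text{on }L^2_{\rm a}(\R^{3N})\;.
\end{equation}
One wants to compare the reduced one-particle density matrix $\gamma_t$ of $\psi_t=e^{-iH_Nt/\veps}\psi_N$, normalized by $\tr\gamma_t=N$, with the solution of the Hartree equation
\begin{equation}\label{eq:H}
i\veps\partial_t\omega_t=[h_t,\omega_t]\;,\qquad h_t=-\veps^2\Delta+\Phi_t\;,\qquad \Phi_t=V*\rho_t\;,\qquad\rho_t(x)=\veps^3\omega_t(x;x)\;.
\end{equation}
Fresta, Porta and Schlein \cite{FPS} showed that $\|\gamma_t-\omega_t\|_{\HS}\le C\veps^{1/2}N^{1/2}$ for short times, if $\psi_N$ is close enough to a Slater determinant with a local semiclassical structure. They also treated pseudo-relativistic particles, for which they later obtained convergence of local observables \cite{FPS2}. Most of the work in \cite{FPS} goes into propagating the local commutator bounds. These carry a weight that measures the distance from the initial container $\Lambda$, and they involve all $e^{ip\cdot\hat x}$ with $|p|\le\veps^{-1}$. Their propagation requires a family of modified Hartree evolutions indexed by $p$, and separate estimates for large wave numbers.

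Here we show that these ingredients can be dispensed with, for three reasons.
\begin{itemize}
\item[(i)] An operator that annihilates a particle-hole pair near $z$ is bounded by the number of excitations near $z$ (Lemma \ref{lem:pair}). This bound can be integrated over $z\in\R^3$ with no help from a weight. The container $\Lambda$ therefore drops out of the problem, and the rate improves to $\veps$.
\item[(ii)] Without the weight, the local trace norm is invariant under translations in phase space. The norm of $[\omega,e^{ip\cdot\hat x}]$ is then subadditive in $p$, so that only $|p|\le1$ has to be considered. No cutoff is needed.
\item[(iii)] The operators $e^{-ip\cdot\hat x}\omega_te^{ip\cdot\hat x}-\omega_t$ and $[\veps\nabla,\omega_t]$ solve the same linear equation as $\omega_t$, with source terms. Hence one estimate for the unmodified propagator controls the density and both commutators.
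\end{itemize}

Several ideas are taken from earlier work. From \cite{FPS} we take the freely evolved localization operators, their comparison with the Hartree flow, the resulting nonlinear inequality for the density, the factorization of $V$ as a convolution, and the expansion \eqref{eq:leibniz}. The coupled Gronwall argument for the two commutators goes back to \cite{BPS}, as does the global version of the bound in (i). As in \cite{PP}, we differentiate the number of excitations directly, with no Bogoliubov transformation. Localized excitation numbers also appear in \cite{FPS2} and, for the correlation energy, in \cite{BLPS}. No result of these papers is used as an input.

Section \ref{sec:main} contains the statements, and Section \ref{sec:fock} the few facts we need about the Fock space. In Section \ref{sec:proof} we reduce the main theorem to a commutator bound for $\omega_t$, which is proved in Section \ref{sec:prop}. Section \ref{sec:rel} deals with pseudo-relativistic particles. In Appendix \ref{app} we check that the hypotheses of \cite{FPS} imply ours.

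\section{Main Result}\label{sec:main}

Let $0<\veps\le1$ and $P=-i\veps\nabla$. We write $f_z(x)=f(x-z)$ and $f(x)=\int dp\,e^{ip\cdot x}\hat f(p)$, and we identify functions with multiplication operators. The interaction $V$ is real and even, and it satisfies
\begin{equation}\label{eq:V}
\sum_{|\beta|\le8}\int dp\,(1+|p|^7)\,|\partial^\beta\hat V(p)|<\infty\;.
\end{equation}
Let $w(x)=(1+|x|^2)^{-2}$ and $\hat x(\tau)=\hat x+2\tau P$. We define the localization operators and the local trace norms by
\begin{equation*}
\W_z(\tau)=w(\hat x(\tau)-z)=e^{i\tau P^2/\veps}w_ze^{-i\tau P^2/\veps}\;,\qquad\loc{A}_\tau=\sup_{z\in\R^3}\|\W_z(\tau)A\|_{\tr}\;.
\end{equation*}
The semiclassical structure of a density matrix $\omega$ is measured by
\begin{equation*}
\mu_\tau(\omega)=\sup_{|p|\le1}\loc{[\omega,e^{ip\cdot\hat x}]}_\tau\;,\qquad\nu_\tau(\omega)=\sum_{k=1}^3\loc{[P_k,\omega]}_\tau\;.
\end{equation*}

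\begin{assumption}[Initial Datum]\label{ass}
The operator $\omega_N$ is a rank-$N$ orthogonal projection with range in $H^1(\R^3)$. There are $M>0$ and $T_1\ge0$ such that, for all $\tau\in[0,T_1]$,
\begin{equation*}
\loc{\omega_N}_\tau\le M\veps^{-3}\;,\qquad\mu_\tau(\omega_N)+\nu_\tau(\omega_N)\le M\veps^{-2}\;.
\end{equation*}
\end{assumption}

Since $V$ and $\nabla V$ are bounded, the usual contraction argument for the orbitals gives a unique global solution of \eqref{eq:H} with $\omega_0=\omega_N$. It has the form $\omega_t=U(t;0)\omega_NU(t;0)^*$, where $U(t;s)$ is the unitary propagator defined by $i\veps\partial_tU(t;s)=h_tU(t;s)$, $U(s;s)=1$. Its orbitals are continuous in $H^1$. All evolution equations below are understood in Duhamel form.

\begin{theorem}[Main Result: Non-Relativistic Case]\label{thm:main}
Assume \eqref{eq:V}, and let $\omega_N$ satisfy Assumption \ref{ass} with $T_1>0$. There exist $T\in(0,T_1)$ and $C>0$, depending only on $M,T_1,V$, such that for every normalized $\psi_N\in L^2_{\rm a}(\R^{3N})$ and all $t\in[0,T]$:
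\begin{equation}\label{eq:main}
\|\gamma_t-\omega_t\|_{\HS}^2\le C\big(\|\gamma_0-\omega_N\|_{\tr}+\veps^2N\big)\;.
\end{equation}
In particular, if $\|\gamma_0-\omega_N\|_{\tr}\le C'\veps^\delta N$ for some $\delta>0$, then
\begin{equation}\label{eq:main2}
\|\gamma_t-\omega_t\|_{\HS}\le C''\max\{\veps,\veps^{\delta/2}\}N^{1/2}\;,
\end{equation}
with $C''$ independent of $\veps$ and $N$.
\end{theorem}

\begin{remark}
Theorem 2.2 of \cite{FPS} is the bound \eqref{eq:main2} with $\max\{\veps^{1/2},\veps^{\delta/2}\}$ on the right-hand side. Its hypotheses imply ours, see Appendix \ref{app}, so it is contained in Theorem \ref{thm:main}. In \cite{FPS} one has $\veps^{-3}=N/|\Lambda|$. We need no relation between $\veps$, $N$ and the region occupied by the gas.
\end{remark}

For pseudo-relativistic particles, the assumption is only needed at $\tau=0$.

\begin{theorem}[Pseudo-Relativistic Case]\label{thm:rel}
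Replace $-\veps^2\Delta$ by $\sqrt{1-\veps^2\Delta}$ in \eqref{eq:HN} and \eqref{eq:H}. Assume \eqref{eq:V}, and let $\omega_N$ satisfy Assumption \ref{ass} with $T_1=0$. Then \eqref{eq:main} holds for all $t\in\R$, with $C$ replaced by $\exp\exp(C(1+|t|)^9)$. The new constant $C$ depends only on $M$ and $V$.
\end{theorem}

\begin{remark}
On every bounded time interval, this implies the pseudo-relativistic result \cite[Theorem 2.4]{FPS}, with a better rate. That result is stated with the prefactor $C\exp(\exp Ct)$, and we do not recover this growth for large $t$. We note, however, that the commutator bound in \cite[Theorem 6.1]{FPS} is already a double exponential, and that it enters a further Gronwall estimate as the rate. As far as we can see, the argument there yields a triple exponential.
\end{remark}

From now on, $C$ denotes constants that depend only on $M,T_1,V$ and on the fixed auxiliary functions introduced below.

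\section{Fock Space Representation}\label{sec:fock}

Let $a^*(f),a(f)$ be the creation and annihilation operators on the fermionic Fock space over $L^2(\R^3)$. They obey the canonical anticommutation relations, and their norm is $\|f\|_2$. For a one-particle operator $K$, let $K^{(j)}$ denote its action on the $j$-th particle, and let $d\Gamma(K)=\sum_jK^{(j)}$. Recall that $d\Gamma(|f\rangle\langle g|)=a^*(f)a(g)$ and that
\begin{equation}\label{eq:dG}
[d\Gamma(K),a^*(f)]=a^*(Kf)\;,\qquad[d\Gamma(K),a(f)]=-a(K^*f)\;,\qquad\|d\Gamma(K)\|\le\|K\|_{\tr}\;.
\end{equation}
The last bound follows from the singular value decomposition of $K$.

Fix a rank-$N$ orthogonal projection $\omega$, and a normalized $\psi\in L^2_{\rm a}(\R^{3N})$ with reduced density matrix $\gamma$. Let $q=1-\omega$. The number of particles outside the range of $\omega$ is
\begin{equation*}
\alpha=\langle\psi,d\Gamma(q)\psi\rangle=\tr\gamma q=N-\tr\gamma\omega\;.
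\end{equation*}
For almost every $x$, we set
\begin{equation*}
b_x\psi=\sqrt N\,(q^{(1)}\psi)(x,\cdot)\;,\qquad c_x=a^*(\omega(\cdot\,;x))\;.
\end{equation*}
Thus $b_x$ removes an excited particle, and $c_x$ fills a hole. We have $c_x^*\psi=\sqrt N(\omega^{(1)}\psi)(x,\cdot)$ and $c_xc_x^*+c_x^*c_x=\|\omega(\cdot\,;x)\|_2^2=\omega(x;x)$. Therefore
\begin{equation}\label{eq:count}
\int dx\,\|b_x\psi\|^2=\int dx\,\|c_x\psi\|^2=\alpha\;.
\end{equation}
Finally, for a bounded function $f$ we define the pair annihilation operator
\begin{equation*}
B(f)=d\Gamma(\omega fq)=d\Gamma(\omega[\omega,f]q)\;.
\end{equation*}

\section{Proof of the Main Result}\label{sec:proof}

The only information about the Hartree equation that enters the many-body estimate is the following theorem, proved in Section \ref{sec:prop}.

\begin{theorem}[Propagation of the Local Semiclassical Structure]\label{thm:prop}
Under the assumptions of Theorem \ref{thm:main}, there exists $T\in(0,T_1)$, depending only on $M,T_1,V$, such that $\mu_0(\omega_t)\le C\veps^{-2}$ for all $t\in[0,T]$.
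\end{theorem}

\subsection{Commutators with Regular Functions}

Let $Z=e^{ip\cdot\hat x}$ or $Z=e^{ip\cdot P}$. Conjugation by $Z$ shifts $\hat x(\tau)$ by a constant vector, so that $\W_z(\tau)Z=Z\W_{z'}(\tau)$ for some $z'$. Hence, for any bounded operator $K$,
\begin{equation}\label{eq:inv}
\loc{ZAK}_\tau\le\|K\|\,\loc{A}_\tau\;.
\end{equation}
The commutators $A_p=[\omega,e^{ip\cdot\hat x}]$ satisfy $A_{p+p'}=A_pe^{ip'\cdot\hat x}+e^{ip\cdot\hat x}A_{p'}$. Dividing $p$ into $\lceil|p|\rceil$ equal parts and using \eqref{eq:inv}, we get
\begin{equation}\label{eq:sub}
\loc{A_p}_\tau\le(1+|p|)\,\mu_\tau(\omega)\qquad\text{for all }p\in\R^3\;.
\end{equation}

We call a real function $f$ \emph{regular} if $\int dp\,(1+|p|)|\partial^\beta\hat f(p)|<\infty$ for all $|\beta|\le8$. By \eqref{eq:V}, $V$ and its derivatives up to order six are regular. For regular $f$, let $u=f/w$. Since $1/w$ is a polynomial of degree four, and since $\hat w$ is a multiple of $e^{-|p|}$,
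\begin{equation}\label{eq:u}
|u|\le Cw\;,\qquad\int dp\,(1+|p|)\big(|\hat u(p)|+|\hat w(p)|\big)\le C\;.
\end{equation}
The product rule gives
\begin{equation}\label{eq:leibniz}
[\omega,f_z]=w_z[\omega,u_z]+[\omega,w_z]u_z=\int dp\,e^{-ip\cdot z}\big(\hat u(p)\,w_zA_p+\hat w(p)\,A_pu_z\big)\;.
\end{equation}

\begin{lemma}[Bounds for the Pair Operators]\label{lem:pair}
Let $\omega,\psi,\alpha$ be as in Section \ref{sec:fock}, and let $\mu=\mu_0(\omega)$. For every regular $f$:
\begin{equation*}
\sup_z\|B(f_z)\|\le C\mu\;,\qquad\int dz\,\|B(f_z)\psi\|^2\le C\mu\alpha\;.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz}, $[\omega,f_z]=w_zS+S'w_z$, with the finite rank operators $S=[\omega,u_z]$ and $S'=[\omega,w_z]u_z/w_z$. Both have operator norm at most $C$. Taking the adjoint, we see that $\|S'w_z\|_{\tr}\le C\|w_z[\omega,w_z]\|_{\tr}$. Thus, by \eqref{eq:sub} and \eqref{eq:u},
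\begin{equation}\label{eq:S}
\|w_zS\|_{\tr}+\|S'w_z\|_{\tr}\le C\int dp\,\big(|\hat u(p)|+|\hat w(p)|\big)\|w_zA_p\|_{\tr}\le C\mu\;.
\end{equation}
Together with \eqref{eq:dG}, this proves the first bound. For the second one, we write
\begin{equation*}
\begin{split}
d\Gamma(\omega S'w_zq)\psi&=\int dx\,w_z(x)\,a^*\big((\omega S')(\cdot\,;x)\big)\,b_x\psi\;,\\
d\Gamma(\omega w_zSq)\psi&=-\int dx\,w_z(x)\,a\big((qS^*)(\cdot\,;x)\big)\,c_x\psi\;.
\end{split}
\end{equation*}
These identities are immediate for $S,S'$ of rank one, and they extend by linearity. In the second line we anticommuted the two operators, using $q\omega=0$. The left-hand sides add up to $B(f_z)\psi$. By \eqref{eq:S},
\begin{equation*}
\int dx\,w_z(x)\big(\|S'(\cdot\,;x)\|_2^2+\|S^*(\cdot\,;x)\|_2^2\big)=\tr S'^*S'w_z+\tr w_zSS^*\le C\mu\;.
\end{equation*}
Hence, the Cauchy--Schwarz inequality gives
\begin{equation*}
\|B(f_z)\psi\|^2\le C\mu\int dx\,w(x-z)\big(\|b_x\psi\|^2+\|c_x\psi\|^2\big)\;.
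\end{equation*}
The claim follows by integrating over $z$ and using \eqref{eq:count}.
\end{proof}

\subsection{Bound on the Growth of Fluctuations}

\begin{proposition}[Growth of the Number of Excitations]\label{prp:fluct}
Let $\alpha(t)=\tr\gamma_t(1-\omega_t)$. For both dispersion relations, and for all $t$:
\begin{equation*}
|\dot\alpha(t)|\le C\veps^2\big[(1+\mu_0(\omega_t))\,\alpha(t)+N\big]\;.
\end{equation*}
\end{proposition}

\begin{proof}
We omit the time argument, and we write $\mu=\mu_0(\omega)$, $V_{lj}=V(x_l-x_j)$, $B_x=B(V_x)$. In the interaction picture, $\psi_t$ and the orbitals of $\omega_t$ are continuously differentiable, because the potentials are bounded. So $\alpha$ is $C^1$, and the kinetic energy cancels in its derivative:
\begin{equation*}
\dot\alpha=\frac i\veps\Big\langle\psi,\Big[\veps^3\sum_{l<j}V_{lj}-d\Gamma(\Phi),\,d\Gamma(q)\Big]\psi\Big\rangle\;.
\end{equation*}
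Since $[F,q]=\omega Fq-qF\omega$ for any operator $F$, we obtain
\begin{equation*}
\dot\alpha=-2\veps^2\im\Big(\sum_{l\ne j}\langle\psi,\omega^{(j)}V_{lj}q^{(j)}\psi\rangle-\int dx\,\omega(x;x)\langle\psi,B_x\psi\rangle\Big)\;.
\end{equation*}
We insert $1=q^{(l)}+\omega^{(l)}$ on both sides of $V_{lj}$. The operator $\sum_{l\ne j}q^{(l)}\omega^{(j)}V_{lj}\,\omega^{(l)}q^{(j)}$ is self-adjoint, as one sees by exchanging $l$ and $j$, so it does not contribute. We are left with $\dot\alpha=-2\veps^2\im(\mathrm I+\mathrm{II}+\mathrm{III})$, where
\begin{equation*}
\begin{split}
\mathrm I&=\int dx\,\langle b_x\psi,B_xb_x\psi\rangle\;,\\
\mathrm{II}&=\int dx\,\big\langle\psi,\big(c_xB_xc_x^*-\omega(x;x)B_x\big)\psi\big\rangle\;,\\
\mathrm{III}&=\sum_{l\ne j}\langle\psi,\omega^{(l)}\omega^{(j)}V_{lj}\,q^{(l)}q^{(j)}\psi\rangle\;.
\end{split}
\end{equation*}

\medskip\noindent\underline{The term I.} Lemma \ref{lem:pair} and \eqref{eq:count} give $|\mathrm I|\le C\mu\alpha$.

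\medskip\noindent\underline{The term II.} By \eqref{eq:dG}, $[B_x,c_x]=0$ and $[B_x,c_x^*]=-a(qV_x\omega(\cdot\,;x))$. Hence
\begin{equation*}
c_xB_xc_x^*-\omega(x;x)B_x=-B_xc_x^*c_x=-c_x^*B_xc_x+a\big(qV_x\omega(\cdot\,;x)\big)c_x\;.
\end{equation*}
Using again Lemma \ref{lem:pair} and \eqref{eq:count}, we find
\begin{equation*}
|\mathrm{II}|\le C\mu\alpha+\|V\|_\infty\int dx\,\omega(x;x)^{1/2}\|c_x\psi\|\le C\mu\alpha+C(N+\alpha)\;.
\end{equation*}

\medskip\noindent\underline{The term III.} Let $f=(1-\Delta)^3V$ and $\hat g(p)=(2\pi)^{-3}(1+|p|^2)^{-3}$. The functions $f,g$ are regular and even, and $V(x-y)=\int dz\,f_z(x)g_z(y)$. Since $(\omega f_zq)(\omega g_zq)=0$, the terms with $l=j$ may be added to the sum, and
\begin{equation*}
|\mathrm{III}|=\Big|\int dz\,\langle\psi,B(f_z)B(g_z)\psi\rangle\Big|\le\int dz\,\big(\|B(f_z)^*\psi\|^2+\|B(g_z)\psi\|^2\big)\;.
\end{equation*}
With $K=\omega f_zq$, we have
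\begin{equation*}
[B(f_z),B(f_z)^*]=d\Gamma(KK^*-K^*K)\le\tr KK^*\le\tr\omega f_z^2\;.
\end{equation*}
Therefore $\|B(f_z)^*\psi\|^2\le\|B(f_z)\psi\|^2+\tr\omega f_z^2$. Since $\int dz\,\tr\omega f_z^2=N\|f\|_2^2$, the second bound of Lemma \ref{lem:pair} yields $|\mathrm{III}|\le C\mu\alpha+CN$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

By Theorem \ref{thm:prop} and Proposition \ref{prp:fluct}, $\dot\alpha\le C(\alpha+\veps^2N)$ on $[0,T]$. The Gronwall lemma gives $\alpha(t)\le C(\alpha(0)+\veps^2N)$. Moreover, since $0\le\gamma_t\le1$,
\begin{equation*}
\|\gamma_t-\omega_t\|_{\HS}^2=\tr\gamma_t^2+N-2\tr\gamma_t\omega_t\le2\alpha(t)\;,
\end{equation*}
while $\alpha(0)=\tr(\gamma_0-\omega_N)(1-\omega_N)\le\|\gamma_0-\omega_N\|_{\tr}$. This proves \eqref{eq:main}, and hence \eqref{eq:main2}.\qed

\section{Propagation of the Semiclassical Structure: Non-Relativistic Case}\label{sec:prop}

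Let $m(t)=\veps^3\loc{\omega_t}_0$, which is finite and continuous in $t$. We write $\|F\|_{C^4}=\max_{|\beta|\le4}\|\partial^\beta F\|_\infty$. Since $|\partial^\beta V|\le Cw$ for $|\beta|\le4$, we have
\begin{equation}\label{eq:Phi}
\|w*\rho_t\|_\infty=\veps^3\sup_z\tr w_z\omega_t\le m(t)\;,\qquad\|\Phi_t\|_{C^4}\le Cm(t)\;.
\end{equation}

\subsection{Evolution of the Localization Operators}

\begin{lemma}[Exchanging Weights and Potentials]\label{lem:w}
Let $0\le\tau\le1$, and let $F$ be a $C^4$ function with $\|F\|_{C^4}<\infty$. Then
\begin{equation*}
\W_z(\tau)F=(F+R)\W_z(\tau)\qquad\text{with}\quad\|R\|\le C\veps\|F\|_{C^4}\;.
\end{equation*}
In particular, $\loc{FA}_\tau\le C\|F\|_{C^4}\loc{A}_\tau$.
\end{lemma}

\begin{proof}
Let $X=\hat x(\tau)-z$, and let $Q$ be the polynomial $1/w$. The components of $X$ commute, and $[F,X_k]=2i\veps\tau\,\partial_kF$. Thus, on Schwartz functions, the Leibniz rule reads
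\begin{equation}\label{eq:Q}
FQ(X)=\sum_{|\beta|\le4}\frac{(2i\veps\tau)^{|\beta|}}{\beta!}\,(\partial^\beta Q)(X)\,\partial^\beta F\;.
\end{equation}
We multiply from the left and from the right by $w(X)$, which preserves the Schwartz space. The term $\beta=0$ becomes $Fw(X)$. The other terms add up to $Rw(X)$, and $R$ has the stated bound because the functions $w\,\partial^\beta Q$ are bounded.
\end{proof}

\begin{proposition}[Transport of the Local Norm]\label{prp:U}
There is $C_0>0$, depending only on $V$, such that for $0\le s\le r\le t\le1$:
\begin{equation*}
\loc{U(r;s)A}_{t-r}\le\exp\Big(C_0\int_s^rm\Big)\,\loc{A}_{t-s}\;.
\end{equation*}
\end{proposition}

\begin{proof}
The operators $\W_z(t-r)$ map solutions of the free Schr\"odinger equation in the time variable $r$ to solutions of the same equation. Therefore, by Lemma \ref{lem:w} and \eqref{eq:Phi}, for any $\phi\in L^2(\R^3)$ the function $\chi_r=\W_z(t-r)U(r;s)\phi$ solves
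\begin{equation*}
i\veps\partial_r\chi_r=(h_r+R_r)\chi_r\;,\qquad\|R_r\|\le C_0\,\veps\,m(r)\;.
\end{equation*}
Let $\Gamma(r;s)$ be the propagator of this linear equation. Its Dyson expansion around the unitary $U(r;s)$ shows that $\|\Gamma(r;s)\|\le\exp(C_0\int_s^rm)$. The claim now follows from the identity $\W_z(t-r)U(r;s)=\Gamma(r;s)\W_z(t-s)$.
\end{proof}

\begin{corollary}[Bound on the Density]\label{cor:m}
Let $T=\frac12\min\{1,T_1,(C_0M)^{-1}\}$. Then $\exp(C_0\int_0^Tm)\le2$, and $m\le2M$ on $[0,T]$.
\end{corollary}

\begin{proof}
Let $J(t)=\exp(-C_0\int_0^tm)$. Proposition \ref{prp:U}, with $s=0$ and $r=t\le T$, and Assumption \ref{ass} give $m(t)\le M/J(t)$. Hence $\dot J=-C_0mJ\ge-C_0M$, so that $J\ge1/2$ on $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prop}}\label{sec:propproof}

\noindent\underline{Part 1: The commutator with the force.} We claim that, for $0\le\tau\le1$,
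\begin{equation}\label{eq:force}
\loc{[\omega_s,\partial_k\Phi_s]}_\tau\le Cm(s)\,\mu_\tau(\omega_s)\;.
\end{equation}
Take $\omega=\omega_s$ and $f=\partial_kV$ in \eqref{eq:leibniz}, and integrate against $\rho_s(z)\,dz$. With $\rho^p(z)=e^{-ip\cdot z}\rho_s(z)$, we get
\begin{equation*}
[\omega_s,\partial_k\Phi_s]=\int dp\,\big(\hat u(p)\,(w*\rho^p)A_p+\hat w(p)\,A_p\,(u*\rho^p)\big)\;.
\end{equation*}
Since $|u|\le Cw$ and $|\partial^\beta w|\le Cw$ for $|\beta|\le4$, it follows from \eqref{eq:Phi} that $\|w*\rho^p\|_{C^4}+\|u*\rho^p\|_\infty\le Cm(s)$, uniformly in $p$. We remove the left factor with Lemma \ref{lem:w}, and the right factor with \eqref{eq:inv}. Then \eqref{eq:sub} and \eqref{eq:u} give \eqref{eq:force}.

\medskip\noindent\underline{Part 2: The Gronwall estimate.} Fix $t\in[0,T]$, with $T$ as in Corollary \ref{cor:m}. Suppose that
\begin{equation}\label{eq:D}
i\veps\partial_sD_s=[h_s,D_s]+\veps Y_s\;,
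\end{equation}
that is, $D_r=U(r;0)D_0U(r;0)^*-i\int_0^rds\,U(r;s)Y_sU(r;s)^*$. By Proposition \ref{prp:U} and Corollary \ref{cor:m}, for $0\le r\le t$,
\begin{equation}\label{eq:duh}
\loc{D_r}_{t-r}\le2\loc{D_0}_t+2\int_0^rds\,\loc{Y_s}_{t-s}\;.
\end{equation}
We use this twice. First, let $|p|\le1$. The operator $\omega_s^p=e^{-ip\cdot\hat x}\omega_se^{ip\cdot\hat x}$ evolves with the Hamiltonian $(P+\veps p)^2+\Phi_s$. Hence \eqref{eq:D} holds for
\begin{equation}\label{eq:first}
D_s=\omega_s^p-\omega_s=e^{-ip\cdot\hat x}[\omega_s,e^{ip\cdot\hat x}]\;,\qquad Y_s=[2p\cdot P,\omega_s^p]=2e^{-ip\cdot\hat x}[p\cdot P,\omega_s]e^{ip\cdot\hat x}\;.
\end{equation}
By \eqref{eq:inv}, $\loc{D_s}_\tau=\loc{[\omega_s,e^{ip\cdot\hat x}]}_\tau$ and $\loc{Y_s}_\tau\le2\nu_\tau(\omega_s)$. Second, since $[P_k,h_s]=-i\veps\partial_k\Phi_s$, Eq.~\eqref{eq:D} holds for
\begin{equation*}
D_s=[P_k,\omega_s]\;,\qquad Y_s=i[\omega_s,\partial_k\Phi_s]\;,
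\end{equation*}
and this source is bounded by \eqref{eq:force}.

Let $y(s)=\mu_{t-s}(\omega_s)+\nu_{t-s}(\omega_s)$. This function is bounded on $[0,t]$, because the orbitals are continuous in $H^1$. It is measurable, being a supremum of continuous functions. Taking the supremum over $p$ and the sum over $k$ in \eqref{eq:duh}, we arrive at
\begin{equation}\label{eq:y}
y(r)\le2M\veps^{-2}+C\int_0^rds\,(1+m(s))\,y(s)\;,\qquad0\le r\le t\;.
\end{equation}
Since $m\le2M$, the Gronwall lemma gives $\mu_0(\omega_t)\le y(t)\le C\veps^{-2}$.\qed

\section{Propagation of the Semiclassical Structure: Pseudo-Relativistic Case}\label{sec:rel}

We now prove Theorem \ref{thm:rel}. Here $h_t=E(P)+\Phi_t$, with $E(\xi)=\sqrt{1+|\xi|^2}$, and all local norms are taken at $\tau=0$. Complex conjugation reverses time and preserves the assumptions, so we may suppose $t\ge0$. Proposition \ref{prp:fluct} and the bound \eqref{eq:force} do not depend on the dispersion. Only two steps need to be changed.

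\medskip\noindent\underline{Part 1: Transport of the local norm.} In place of Proposition \ref{prp:U}, we have
\begin{equation}\label{eq:Urel}
\loc{U(r;s)A}_0\le C(1+r-s)^4\,\loc{A}_0\;,\qquad0\le s\le r\;.
\end{equation}
Indeed, let $L=1+r-s$ and $X=(\hat x-z)/L$. Then $[G(P),X_k]=-i(\veps/L)(\partial_kG)(P)$ for smooth $G$, and all derivatives of $E$ of positive order are bounded. The Leibniz rule \eqref{eq:Q}, with $E(P)$ in place of $F$ and $-i\veps/L$ in place of $2i\veps\tau$, gives
\begin{equation*}
w(X)E(P)=(E(P)+R)\,w(X)\;,\qquad\|R\|\le C\veps/L\;.
\end{equation*}
The potential $\Phi$ commutes with $w(X)$. As in the proof of Proposition \ref{prp:U}, it follows that $w(X)U(r;s)=\Gamma w(X)$, with $\|\Gamma\|\le e^{C(r-s)/L}\le C$. Since $w_z\le w(X)\le L^4w_z$, this proves \eqref{eq:Urel}. In particular, $m(s)\le C(1+s)^4$ for all $s\ge0$.

\medskip\noindent\underline{Part 2: The source term.} The source in \eqref{eq:first} becomes
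\begin{equation*}
Y_s=[G(P),\omega_s^p]\;,\qquad G(\xi)=\frac{E(\xi+\veps p)-E(\xi)}{\veps}=\int_0^1d\theta\,p\cdot\nabla E(\xi+\theta\veps p)\;.
\end{equation*}
Differentiating the identity $\partial_jE(\xi)=\pi^{-1/2}\int_0^\infty d\sigma\,\sigma^{-1/2}e^{-\sigma}\xi_je^{-\sigma|\xi|^2}$, we find
\begin{equation*}
\partial_k\partial_jE(\xi)=\pi^{-1/2}\int_0^\infty d\sigma\,\sigma^{-1/2}e^{-\sigma}\varphi_{jk}(\sqrt\sigma\,\xi)\;,\qquad\varphi_{jk}(\xi)=(\delta_{jk}-2\xi_j\xi_k)e^{-|\xi|^2}\;.
\end{equation*}
The $L^1$ norm of the Fourier transform of a function is invariant under dilations and translations of that function. Hence $\|\widehat{\partial_kG}\|_1\le C$ for $|p|\le1$. In momentum space, the identity $G(\xi)-G(\xi')=\int_0^1d\lambda\,(\xi-\xi')\cdot\nabla G(\lambda\xi+(1-\lambda)\xi')$ shows that
\begin{equation*}
Y_s=\sum_{k=1}^3\int dv\,\widehat{\partial_kG}(v)\int_0^1d\lambda\,e^{i\lambda v\cdot P}[P_k,\omega_s^p]\,e^{i(1-\lambda)v\cdot P}\;.
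\end{equation*}
Since $[P_k,\omega_s^p]=e^{-ip\cdot\hat x}[P_k,\omega_s]e^{ip\cdot\hat x}$, the bound \eqref{eq:inv} gives $\loc{Y_s}_0\le C\nu_0(\omega_s)$.

\medskip\noindent\underline{Part 3: Conclusion.} Let $y(s)=\mu_0(\omega_s)+\nu_0(\omega_s)$. By \eqref{eq:Urel}, the factor $2$ in \eqref{eq:duh} is replaced by $C(1+t)^4$. Thus \eqref{eq:y} becomes
\begin{equation*}
y(r)\le C(1+t)^4\veps^{-2}+C(1+t)^8\int_0^rds\,y(s)\;,\qquad0\le r\le t\;.
\end{equation*}
Therefore $\mu_0(\omega_t)\le\veps^{-2}\exp(C(1+t)^9)$. We insert this in Proposition \ref{prp:fluct} and conclude as in Section \ref{sec:end}.\qed

\appendix
\section{Check of Assumption \ref{ass}}\label{app}

We show that the hypotheses of \cite[Theorems 2.2 and 2.4]{FPS} imply ours. They involve a bounded set $\Lambda$, an integer $n\ge1$, and the weights
\begin{equation*}
X_\Lambda(z)=1+\operatorname{dist}(z,\Lambda)^4\;,\qquad\W_z^{(n)}(\tau)=(1+|\hat x(\tau)-z|^{4n})^{-1}\;.
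\end{equation*}
The potential is required to satisfy \eqref{eq:V} with $|\beta|\le8n$, and with a power of $|p|$ that is at least $7$. This implies \eqref{eq:V}. That $V$ is real and even is implicit in $H_N$ being a self-adjoint operator on $L^2_{\rm a}(\R^{3N})$.

Assumption 2.1 of \cite{FPS} contains the following bounds, uniformly in $\tau\in[0,T_1]$, $z\in\R^3$ and $|p|\le\veps^{-1}$:
\begin{equation}\label{eq:FPS}
X_\Lambda(z)\,\|\W_z^{(n)}(\tau)A\|_{\tr}\le C\veps^{-2}\qquad\text{for}\quad A=\veps\,\omega_N\;,\quad\frac{[e^{ip\cdot\hat x},\omega_N]}{1+|p|}\;,\quad[\veps\nabla,\omega_N]\;.
\end{equation}
Restricting the integral to $|z'-x|\le1$, we see that
\begin{equation*}
w(x-z)\le C_n\int dz'\,\frac{w(z'-z)}{1+|x-z'|^{4n}}\;.
\end{equation*}
By the functional calculus for $\hat x(\tau)$, it follows that $\W_z(\tau)=K\int dz'\,w(z'-z)\W^{(n)}_{z'}(\tau)$, for an operator $K$ with $\|K\|\le C_n$. Hence
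\begin{equation*}
\loc{A}_\tau\le C_n\|w\|_1\sup_{z'}\|\W^{(n)}_{z'}(\tau)A\|_{\tr}\;.
\end{equation*}
Since $X_\Lambda\ge1$ and $\veps\le1$, the bounds in Assumption \ref{ass} follow from \eqref{eq:FPS}, with $M$ independent of $\veps$, $N$ and $\Lambda$.

Finally, $1/X_\Lambda$ is integrable, and $\int dz\,\W_z^{(n)}(0)$ is a positive multiple of the identity. So \eqref{eq:FPS} shows that $[\nabla,\omega_N]$ is bounded, and $\omega_N$ maps $H^1$ into itself. The space $\omega_NH^1$ is dense in the finite-dimensional range of $\omega_N$, and therefore equal to it. Thus the range of $\omega_N$ lies in $H^1$.

\end{document}
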